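\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Pf}{{\rm P}_f}
\newcommand{\Vf}{{\rm V}_f}
\DeclareMathOperator{\mult}{mult}

\title{On Thurston maps of prime degree with constant pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buff, Epstein, Koch and Pilgrim asked whether the pullback map that a Thurston map induces on Teichm\"uller space can be constant when the degree is prime. We show that it can. There is a postcritically finite rational map of degree $109$ with four postcritical points whose pullback map is constant, and there are such maps for a set of prime degrees of positive density. They are obtained by regarding a one-dimensional Hurwitz space as a branched cover of the sphere. An interpolation problem of Pad\'e type provides a coordinate on this space in which $0$, $\infty$ and the $n^{\rm th}$ roots of unity are punctures, wherever the branch points lie. The degree is a Hurwitz number, and it turns out to be an irreducible binary quadratic form in the parameters.
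\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and summary of results}
This paper settles the question of whether a Thurston map of prime degree can have a constant pullback map. Let $f:(S^2,A)\rightarrow(S^2,B)$ be an orientation-preserving branched cover with set of critical values $\Vf$. We call it \textit{admissible} if $A$ and $B$ are finite sets with at least three points and $\Vf\cup f(A)\subseteq B$. Pulling back complex structures then defines a holomorphic map
$$\sigma_f:\T(S^2,B)\rightarrow\T(S^2,A)$$
between Teichm\"uller spaces, the \textit{Thurston pullback map}. In dynamics, $f$ is a \textit{Thurston map}, meaning that its postcritical set $\Pf=\bigcup_{j\geq0}f^{\circ j}(\Vf)$ is finite, and one takes $A=B=\Pf$. The fixed points of $\sigma_f$ correspond to the postcritically finite (PCF) rational maps equivalent to $f$. This is the basis of Thurston's characterization of rational maps \cite{MR1251582}.

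The pullback map may be constant even though $|\Pf|\geq4$. The first examples, due to McMullen, are compositions of maps of smaller degree. Buff, Epstein, Koch and Pilgrim therefore asked for an example of prime degree \cite[Question 1]{MR2508269}, and the question is raised again in \cite{MR4472056} and \cite{Filom}. The partial answers have all been negative. There is no example of degree two \cite{MR3994789}, no cubic or bicritical example \cite{Filom}, and no example of prime degree among nearly Euclidean Thurston maps \cite{MR2958932}. We prove that the answer is nevertheless positive.

\begin{theorem}\label{prime}
There is a set of primes of positive natural density among all primes, with smallest members $109$, $229$, $601$, $709$ and $853$, that has the following property. For each $p$ in the set there exists a PCF rational map $f$ of degree $p$ with $|\Pf|=4$ whose pullback map $\sigma_f:\T(\Ch,\Pf)\rightarrow\T(\Ch,\Pf)$ is constant.
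\end{theorem}
\noindent
A formula for the map of degree $109$ is given in Example \ref{109}. Its coefficients lie in $\mathbb{Q}({\rm i})$ and its postcritical set is $\{0,1,-1,\infty\}$.

Theorem \ref{prime} comes from a nondynamical statement. For $n\geq2$, set
$$A_n:=\{0,\infty\}\cup\{z\in\C\mid z^n=1\}.$$

\begin{theorem}\label{family}
Let $0<a<n$ be coprime integers. For every $t\in\C-\{0,1\}$ there exists a rational map $f$ of degree
\begin{equation}\label{degree}
d(a,n):=33n^2-12an+a^2
\end{equation}
with $\Vf=\{0,1,t,\infty\}$ and $f(A_n)\subseteq\Vf$, such that the pullback map of $f:(\Ch,A_n)\rightarrow(\Ch,\Vf)$ is constant.
\end{theorem}
\noindent
When $t$ is an $n^{\rm th}$ root of unity one has $\Vf\subseteq A_n$, so $f$ is PCF. Moreover, $d(a,n)=(6n-a)^2-3n^2$ is a norm from $\mathbb{Q}(\sqrt3)$, and its prime values are supplied by a theorem of Hecke.

The idea behind Theorem \ref{family} is to let the domain of $f$ be a space of rational maps. We consider the maps $g$ of degree $4n$ that have a prescribed ramification above $0,1,t,\infty$ and one further critical point, and we let $f$ send $g$ to the further critical value. Such a map $f$ is automatically unramified away from $\{0,1,t,\infty\}$. We choose the ramification so that $g$ can be recovered, by linear algebra, from a certain $n^{\rm th}$ root $x$ of the cross-ratio of four of its special points. Thus $f$ is a rational function of $x$. A cross-ratio omits $0,1,\infty$, so $x$ omits $A_n$. The set $A_n$ therefore lies above $\{0,1,t,\infty\}$ for every $t$, and since it does not move with $t$, the pullback map is constant.

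The same construction shows that primality puts no bound on the number of marked points in the domain, and that the constancy does not require an exceptional monodromy group.

\begin{corollary}\label{marked}
Let $N\geq2$. For infinitely many primes $p$ there exists a PCF rational map $f$ of degree $p$ such that
\begin{itemize}
\item $\Pf=\{0,1,{\rm e}^{2\pi{\rm i}/N},\infty\}$ and $f(A_N)\subseteq\Pf$;
\item the pullback map $\T(\Ch,\Pf)\rightarrow\T(\Ch,A_N)$ is constant;
\item the monodromy group of $f$ is the alternating or the symmetric group of degree $p$.
\end{itemize}
\end{corollary}

\subsection{Outline}
Section 2 collects the background: a criterion for constancy in \S2.1, the earlier work in \S2.2, and two formulas for Hurwitz numbers in \S2.3. The construction is carried out in \S3.1 and \S3.2 for a larger set of parameters than we need. In \S3.3 we specialize it, compute the degree and prove Theorem \ref{family}. Theorem \ref{prime} is deduced in \S4.1, and Corollary \ref{marked} in \S4.2.

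\subsection{Notation and terminology}
All homeomorphisms and branched covers preserve orientation.
\begin{itemize}
\item $\Ch$ and $\C^*$: the Riemann sphere and $\C-\{0\}$;
\item $\mult_z(g)$: the local degree of $g$ at $z$;
\item ${\rm ord}_z(g)$: the order of a rational function at $z$, positive at zeros and negative at poles;
\item $\T(\Ch,A)$ and $\mathcal{M}_{0,A}$: the Teichm\"uller space and the moduli space of the sphere marked by $A$;
\item $\pi_A$: the covering map $\T(\Ch,A)\rightarrow\mathcal{M}_{0,A}$;
\item $H(\w;e_1,\dots,e_r)$: the Hurwitz number defined in \S2.3.
\end{itemize}

\section{Preliminaries and known results}

\subsection{The Thurston pullback map}
Let $f:(\Ch,A)\rightarrow(\Ch,B)$ be admissible. Points of the two Teichm\"uller spaces are classes of homeomorphisms of $\Ch$, and $\sigma_f([\phi])=[\phi']$ whenever $\phi\circ f\circ\phi'^{-1}$ is rational; see \cite{MR2508269,MR3107522}. Replacing $A$ by a subset composes $\sigma_f$ with a forgetful map, and hence preserves constancy. We shall detect constancy through families of rational maps.

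\begin{lemma}\label{criterion}
Let $D\subset\C$ be a disk, let $t:D\rightarrow\C-\{0,1\}$ be holomorphic and nonconstant, and set $B_\tau:=\{0,1,t(\tau),\infty\}$. Let $(f_\tau)_{\tau\in D}$ be a continuous family of rational maps of degree $d\geq2$. Suppose there is a finite set $A$, independent of $\tau$, such that $f_\tau:(\Ch,A)\rightarrow(\Ch,B_\tau)$ is admissible for every $\tau$. Then each of these covers has a constant pullback map.
\end{lemma}

\begin{proof}
Fix $\tau_0\in D$ and write $f=f_{\tau_0}$, $B=B_{\tau_0}$. We shrink $D$ around $\tau_0$ whenever necessary. Choose homeomorphisms $\phi_\tau$ of $\Ch$, continuous in $\tau$, that fix $0,1,\infty$ and take $t(\tau_0)$ to $t(\tau)$, with $\phi_{\tau_0}={\rm id}$. The map $(x,\tau)\mapsto(\phi_\tau^{-1}(f_\tau(x)),\tau)$ is a $d$-sheeted covering over $(\Ch-B)\times D$. As $D$ is contractible, there are homeomorphisms
$$\phi'_\tau:\Ch-f^{-1}(B)\rightarrow\Ch-f_\tau^{-1}(B_\tau),$$
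continuous in $\tau$, with $\phi'_{\tau_0}={\rm id}$ and $\phi_\tau\circ f=f_\tau\circ\phi'_\tau$. They extend over the punctures, and $\sigma_f([\phi_\tau])=[\phi'_\tau]$.

By the Riemann--Hurwitz formula, $f_\tau^{-1}(B_\tau)$ has $2d+2$ points for every $\tau$. Take small disjoint disks $D_z$ centered at the points $z\in f^{-1}(B)$. For $\tau$ near $\tau_0$, each $D_z$ contains a point of $f_\tau^{-1}(B_\tau)$ by Rouch\'e's theorem, and hence exactly one. Also, $\phi'_\tau$ is uniformly close to the identity outside the concentric disks of half the radius, so $\phi'_\tau(z)\in D_z$. If $z\in A$, then both $z$ and $\phi'_\tau(z)$ belong to $D_z\cap f_\tau^{-1}(B_\tau)$. Thus $\phi'_\tau$ fixes $A$ pointwise.

The points $[\phi_\tau]$ fill an open subset of $\T(\Ch,B)$, and we have shown that the holomorphic map $\pi_A\circ\sigma_f$ is constant there. It is therefore constant everywhere. The fibers of $\pi_A$ are discrete, so $\sigma_f$ is constant.
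\end{proof}

\subsection{The case of constant pullback}
Constancy has a topological meaning: it holds exactly when no simple closed curve in $S^2-B$ has a preimage component with at least two points of $A$ on each side; see \cite{MR2508269} and \cite[Theorem 5.1]{MR3456156}. The maps of Theorem \ref{prime} thus make every curve trivial in a single step.

The known sources of examples are surveyed by Pilgrim \cite{MR4472056}. The first is McMullen's observation that $\sigma_f$ is constant if $f$ factors through a sphere with three marked points. The second is the family of nearly Euclidean Thurston (NET) maps, which have four postcritical points and only simple critical points. It contains examples in every degree $d>2$ divisible by $2$ or $9$, and none in odd squarefree degree \cite[Theorems 10.8 and 10.12]{MR2958932}. The third is a quartic map with three critical values found by Saenz \cite[Appendix D]{MRArturo}. More recently, Cui and Wang \cite{CuiWang} found an example of degree twelve, also with three critical values. They proved as well that a polynomial with constant pullback is of McMullen's type if $|A|\geq4$ and some point of $A$ lies outside the critical fibers.

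In the other direction, Filom \cite{Filom} bounded the rank of ${\rm D}\sigma_f$ from below and showed that constancy forces $|A|\leq\deg f+2$. He used these bounds to exclude bicritical and cubic Thurston maps, crediting an earlier proof of the cubic case to unpublished work of Koch.

Our maps of prime degree come from none of these sources. They do not factor, they have four critical values, and they have critical points of multiplicity at least five (Proposition \ref{critical values}). After marking four points, they are minimal primitive examples of the kind that Pilgrim asks to have classified in \cite{MR4472056}. The point of view that a one-dimensional Hurwitz space is itself an interesting branched cover is not new. It is developed for covers with three critical values by Roberts \cite{Roberts}, who also studies infinite families of them, building on work of Couveignes.

\subsection{Hurwitz numbers}
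Let $\w=(w_1,\dots,w_s)$ be a list of $s\geq3$ nonzero integers with sum zero. Let $e_1,\dots,e_r\geq2$ satisfy $\sum_j(e_j-1)=s-2$, and let $v_1,\dots,v_r\in\C^*$ be distinct. A \textit{cover of type $(\w;e_1,\dots,e_r)$ over $(v_1,\dots,v_r)$} is a rational map $g$, together with a numbering $z_1,\dots,z_s$ of its zeros and poles, such that
\begin{itemize}
\item ${\rm ord}_{z_i}(g)=w_i$ for each $i$;
\item $g$ has a point of multiplicity $e_j$ above $v_j$ for each $j$.
\end{itemize}
The Riemann--Hurwitz formula leaves no room for further critical points. Two covers are isomorphic if they differ by precomposition with a M\"obius transformation that respects the numberings. Since $s\geq3$, a cover has no nontrivial automorphism. We write $H(\w;e_1,\dots,e_r)$ for the number of isomorphism classes. It is finite, and it does not depend on the $v_j$, because one can move these points by a homeomorphism fixing $0,\infty$ and then uniformize.

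The next two lemmas are known, and we include proofs in the form we need. The first is a special case of the counts in \cite{GendronTahar,ChenPrado}. Its proof through B\'ezout's theorem is in the spirit of \cite{Sugiyama}.

\begin{lemma}\label{vertex}
One has $H(\w;s-1)\leq(s-2)!$, with equality if no nonempty proper sublist of $\w$ has sum zero. If $s=5$, then $H(\w;4)=6-2\rho$, where $\rho$ is the number of pairs $i<j$ with $w_i+w_j=0$.
\end{lemma}

\begin{proof}
Place the critical point above $v_1$ at $\infty$, so that $g=v_1\prod_i(z-z_i)^{w_i}$. Expanding $\log g$ at $\infty$, the condition on the multiplicity becomes
\begin{equation}\label{moments}
\sum_{i=1}^s w_i\,\psi(z_i)=0\quad\text{for every polynomial }\psi\text{ of degree at most }s-2.
\end{equation}
Normalize $z_s=0$ and work up to scaling. Then \eqref{moments} is a system of equations of degrees $1,2,\dots,s-2$ in $\mathbb{P}^{s-2}$, and we must count the solutions with distinct $z_i$. These are isolated and simple, since the Jacobian matrix $(j\,w_iz_i^{j-1})_{j\leq s-2,\,i\leq s-1}$ has rank $s-2$ by Vandermonde's formula. At any other solution the $z_i$ take between $2$ and $s-1$ values. Lagrange interpolation then shows that the $w_i$ attached to each value add up to zero. B\'ezout's theorem gives the first assertion.

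If $s=5$, each of these other solutions consists of a pair and a triple of equal coordinates, so there are $\rho$ of them. It remains to see that each has multiplicity two. Say the solution is $(1,1,0,0,0)$. In the chart $z_1=1$, $z_5=0$, use the coordinates $\epsilon=z_2-1$, $z_3$, $z_4$. Taking for $\psi$ the polynomials $z^2(z-1)$, $z(z-1)^2$ and $3z^2-2z^3$ gives three equations, equivalent to \eqref{moments}, whose terms of lowest order are
$$w_2\epsilon,\qquad w_3z_3+w_4z_4,\qquad 3\left(-w_2\epsilon^2+w_3z_3^2+w_4z_4^2\right).$$
The first two equations define a smooth curve with a parameter $\eta$, along which $(\epsilon,z_3,z_4)=(0,w_4,-w_3)\eta+O(\eta^2)$. The third restricts to $-3w_3w_4w_5\,\eta^2+O(\eta^3)$, so the multiplicity is two.
\end{proof}

The second lemma is the gluing formula of tropical Hurwitz theory \cite{CJM,BBM}. Consider a tree with vertex set $\{1,\dots,r\}$ and positive integer weights on its edges, in which each index $i\in\{1,\dots,s\}$ is attached to one vertex as a \textit{leg}. For a vertex $j$, let $\w_j$ be the list consisting of
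\begin{itemize}
\item $w_i$ for each leg $i$ at $j$;
\item $m$ for each edge of weight $m$ joining $j$ to a smaller vertex;
\item $-m$ for each edge of weight $m$ joining $j$ to a larger vertex.
\end{itemize}
Call the tree \textit{balanced} if every $\w_j$ has $e_j+1$ entries and sum zero.

\begin{lemma}\label{trees}
With the sum taken over all balanced trees,
$$H(\w;e_1,\dots,e_r)=\sum\Big(\text{product of the edge weights}\Big)\prod_{j=1}^rH(\w_j;e_j).$$
\end{lemma}

\begin{proof}
Take $|v_1|<\dots<|v_r|$. Given a cover $g$, let $K_j$ be the component of $\{|g|=|v_j|\}$ through the critical point above $v_j$. It is a bouquet of $e_j$ circles, so its complement has $e_j+1$ components. Removing all the $K_j$ and all the zeros and poles leaves a union of annuli, each foliated by level curves of $|g|$ and each covering a round annulus under $g$. An annulus between $K_j$ and $z_i$ defines a leg. An annulus between $K_j$ and $K_{j'}$ defines an edge, whose weight $m$ is the covering degree. The resulting graph is a tree, because every level curve separates the sphere.

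For each edge between vertices $j<j'$, fix a circle centered at $0$ with radius between $|v_j|$ and $|v_{j'}|$, and cut the annulus along the preimage of this circle. Cap the side of $K_j$ by a disk containing a pole of order $m$, and the side of $K_{j'}$ by a disk containing a zero of order $m$. This yields a cover $g_j$ of type $(\w_j;e_j)$ over $v_j$ for every $j$. In particular, the tree is balanced.

Conversely, given a balanced tree and covers $g_j$, remove these disks and glue. For an edge of weight $m$ there are $m$ identifications of the two boundary circles that are compatible with the maps. Each choice of identifications gives a branched cover of the sphere by a sphere, and hence a cover of the required type. An isomorphism between two such covers induces automorphisms of the $g_j$, which must be trivial. Different choices therefore give nonisomorphic covers.
\end{proof}

\section{Investigating a family of Hurwitz curves}

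In \S3.1 and \S3.2 we fix integers $n\geq2$, $a\geq1$, $k,l\geq0$ and $e,e'\geq2$ with
$$\gcd(a,n)=1,\qquad e+e'=k+l+1.$$
The parameter $\tau$ ranges over $\Omega:=\{\tau\in\C^*\mid\tau^n\neq1\}$, and $B_\tau:=\{0,1,\tau^n,\infty\}$.

\subsection{An interpolation problem}
Call a rational map \textit{standard} if it has the form
\begin{equation}\label{standard}
g(z)=z^{-a}\left(\frac{P(z)}{Q(z)}\right)^n,
\end{equation}
where $\deg P=k$, $\deg Q=l$, the roots of $zP(z)Q(z)$ are simple, and $P(1)=Q(1)$. Then $g(1)=1$, and $g$ determines $(P,Q)$ up to a common scalar. The orders of $g$ at the roots of $P$, at the roots of $Q$, at $0$ and at $\infty$ form the list
\begin{equation}\label{list}
\w=\big(\underbrace{n,\dots,n}_{k},\ \underbrace{-n,\dots,-n}_{l},\ -a,\ a-(k-l)n\big).
\end{equation}
The last entry is nonzero because $n\nmid a$. We have
\begin{equation}\label{derivative}
\frac{g'}{g}=\frac{W}{zPQ},\qquad W:=nz(P'Q-PQ')-aPQ.
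\end{equation}
If $P_k$ and $Q_l$ denote the leading coefficients of $P$ and $Q$, then $W$ has degree $k+l$ and leading coefficient $((k-l)n-a)P_kQ_l$. It has no root in common with $zPQ$.

Let $\mathcal{S}_\tau$ be the set of pairs $(g,u)$ in which $g$ is standard and
$$g(u)=\tau^n,\qquad\mult_1(g)\geq e,\qquad\mult_u(g)\geq e'.$$
To parametrize $\mathcal{S}_\tau$, consider the following conditions on polynomials $P,Q$ of degrees at most $k,l$:
\begin{equation}\label{Pade}
\begin{cases}
P(\zeta^n)-\zeta^aQ(\zeta^n)&\text{vanishes to order at least }e\text{ at }\zeta=1,\\
P(\zeta^n)-\tau\zeta^aQ(\zeta^n)&\text{vanishes to order at least }e'\text{ at }\zeta=x.
\end{cases}
\end{equation}
These are $k+l+1$ homogeneous linear equations in $k+l+2$ unknowns, with coefficients in $\mathbb{Z}[x,\tau]$. Let $(P_{x,\tau},Q_{x,\tau})$ be the solution given by the signed maximal minors. It is nonzero exactly when the space of solutions is one-dimensional.

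Let $U$ be the set of those $(x,\tau)\in(\Ch-A_n)\times\Omega$ for which $\deg P_{x,\tau}=k$, $\deg Q_{x,\tau}=l$, and $zP_{x,\tau}Q_{x,\tau}$ has simple roots. This is a Zariski open subset of $\C^2$. For $(x,\tau)\in U$, formula \eqref{standard} defines a standard map $g_{x,\tau}$. Write $U_\tau:=\{x\mid(x,\tau)\in U\}$.

\begin{lemma}\label{bijection}
For every $\tau\in\Omega$, the assignment $x\mapsto(g_{x,\tau},x^n)$ is a bijection from $U_\tau$ onto $\mathcal{S}_\tau$.
\end{lemma}

\begin{proof}
To a standard map \eqref{standard} attach the function
$$h(\zeta):=\frac{P(\zeta^n)}{\zeta^aQ(\zeta^n)},$$
so that $h(\zeta)^n=g(\zeta^n)$ and $h(1)=1$. The $n^{\rm th}$ power map is unramified over $\C^*$, and $P,Q$ are coprime. Hence, for $x\in\C^*$, the pair $(P,Q)$ satisfies \eqref{Pade} if and only if
$$h(x)=\tau,\qquad\mult_1(g)\geq e,\qquad\mult_{x^n}(g)\geq e'.$$
In particular, the assignment takes values in $\mathcal{S}_\tau$.

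Now let $(g,u)\in\mathcal{S}_\tau$. Since $g(u)\notin\{0,1,\infty\}$, we have $u\notin\{0,1,\infty\}$. If $\omega^n=1$, then $h(\omega\zeta)=\omega^{-a}h(\zeta)$. As $\gcd(a,n)=1$, it follows that $h$ maps the $n^{\rm th}$ roots of $u$ bijectively onto the $n^{\rm th}$ roots of $\tau^n$. So there is exactly one $x$ with $x^n=u$ and $h(x)=\tau$, and it lies outside $A_n$. This proves injectivity.

For this $x$, the pair $(P,Q)$ solves \eqref{Pade}. If $(\tilde P,\tilde Q)$ is any solution, then $P\tilde Q-\tilde PQ$ vanishes to order at least $e$ at $1$ and to order at least $e'$ at $u$. Its degree is at most $k+l<e+e'$, so it is zero. Because $P$ and $Q$ are coprime of degrees $k$ and $l$, the pair $(\tilde P,\tilde Q)$ is a scalar multiple of $(P,Q)$. The space of solutions is thus one-dimensional, and $(P_{x,\tau},Q_{x,\tau})$ is a nonzero multiple of $(P,Q)$. Therefore $x\in U_\tau$ and $g=g_{x,\tau}$.
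\end{proof}

\subsection{The free critical value}
Let $(x,\tau)\in U$ and write $P=P_{x,\tau}$, $Q=Q_{x,\tau}$. Lemma \ref{bijection} accounts for all roots of $W$ but one:
\begin{equation}\label{factorization}
W(z)=((k-l)n-a)P_kQ_l\,(z-1)^{e-1}(z-x^n)^{e'-1}(z-c).
\end{equation}
Setting $z=0$ gives
\begin{equation}\label{c}
c=c(x,\tau)=\frac{(-1)^{k+l+1}\,a\,P(0)\,Q(0)}{((k-l)n-a)\,P_k\,Q_l\,x^{n(e'-1)}}.
\end{equation}
Our maps are defined by
\begin{equation}\label{f}
f_\tau(x):=g_{x,\tau}(c)=c^{-a}\left(\frac{P_{x,\tau}(c)}{Q_{x,\tau}(c)}\right)^n.
\end{equation}
Both \eqref{c} and \eqref{f} are rational functions of $(x,\tau)$ with rational coefficients, and both are regular and nonzero on $U$.

\begin{proposition}\label{construction}
With $\w$ as in \eqref{list}, suppose that
$$d:=\frac{H(\w;e,e',2)}{k!\,l!}\geq2.$$
Then for every $\tau\in\Omega$ the function $f_\tau$ is a rational map of degree $d$, the cover $f_\tau:(\Ch,A_n)\rightarrow(\Ch,B_\tau)$ is admissible, and its pullback map is constant.
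\end{proposition}

\begin{proof}
Fix $\tau\in\Omega$ and $y\in\Ch-B_\tau$. Consider an isomorphism class of covers of type $(\w;e,e',2)$ over $(1,\tau^n,y)$. It has exactly one representative in which the last two numbered points are $0$ and $\infty$, and the critical point above $1$ is $1$. This representative is a standard map together with a numbering of the roots of $P$ and of the roots of $Q$. Hence there are exactly $d$ standard maps of this type over $(1,\tau^n,y)$.

Each of them has a unique critical point above $\tau^n$. By Lemma \ref{bijection}, it equals $g_{x,\tau}$ for a unique $x\in U_\tau$. Its critical point above $y$ can only be $c$, so $f_\tau(x)=y$. Conversely, let $x\in U_\tau$ satisfy $f_\tau(x)=y$. Then $c\notin\{1,x^n\}$, and \eqref{factorization} shows that $g_{x,\tau}$ is of the type above. Thus
\begin{equation}\label{fiber}
\left|\{x\in U_\tau\mid f_\tau(x)=y\}\right|=d\qquad\text{for every }y\in\Ch-B_\tau.
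\end{equation}

In particular, $U_\tau$ is nonempty. Being Zariski open, it has a finite complement in $\Ch$, and $f_\tau$ extends to a nonconstant rational map. For all but finitely many $y$, the whole fiber $f_\tau^{-1}(y)$ lies in $U_\tau$, so $\deg f_\tau=d$. Now \eqref{fiber} says that \textit{every} $y\notin B_\tau$ has $\deg f_\tau$ distinct preimages, all in $U_\tau$. So no such $y$ is a critical value, and no such $y$ is the image of a point of $A_n\subseteq\Ch-U_\tau$. The cover is therefore admissible.

Finally, write \eqref{f} as a quotient $M_1/M_2$ of coprime polynomials in $\C[x,\tau]$. The denominator does not vanish on $U$, so $f_\tau=M_1(\cdot,\tau)/M_2(\cdot,\tau)$ for every $\tau\in\Omega$. For generic $\tau$ this quotient has degree $\max\{\deg_xM_1,\deg_xM_2\}$, so this maximum is $d$. Since $\deg f_\tau=d$ for all $\tau\in\Omega$, the degree never drops, and the family $(f_\tau)$ is continuous. Lemma \ref{criterion} applies, with $t(\tau)=\tau^n$, on any disk in $\Omega$.
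\end{proof}

\begin{remark}
The mechanism can be seen by hand in the degenerate case $n=2$, $a=k=e=e'=1$, $l=0$, where the formulas still make sense. They give
$$f_\tau(x)=\frac{4x(x-\tau)(\tau x-1)}{(x^2-1)^2}=1-\left(\frac{x^2-2\tau x+1}{x^2-1}\right)^2=\tau^2-\left(\frac{\tau x^2-2x+\tau}{x^2-1}\right)^2.$$
For every $\tau$, the critical values and the images of $0,\infty,\pm1$ lie in $\{0,1,\tau^2,\infty\}$.
\end{remark}

\subsection{Proof of Theorem \ref{family}}
From now on $0<a<n$ are coprime, and
$$k=4,\qquad l=1,\qquad e=4,\qquad e'=2.$$
Writing $b:=3n-a$, the list \eqref{list} becomes $\w=(n,n,n,n,-n,-a,-b)$.

\begin{proposition}\label{count}
One has $H(\w;4,2,2)=24\,(33n^2-12an+a^2)$.
\end{proposition}

\begin{proof}
The Hurwitz number does not depend on the order of the $e_j$, and we apply Lemma \ref{trees} with $(e_1,e_2,e_3)=(2,4,2)$. A tree on three vertices is a path. Counting legs, the vertices $1$ and $3$ have valence three, so their factors $H(\w_j;2)$ equal $1$ by Lemma \ref{vertex}.

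If vertex $1$ is an end of the path, it carries two legs with positive sum, and this sum is the weight of its edge. The possibilities are
$$\{n,n\}\text{ with weight }2n,\qquad\{n,-a\}\text{ with weight }n-a.$$
If vertex $3$ is an end, it carries two legs with negative sum. The possibilities are
$$\{-n,-a\},\qquad\{-n,-b\},\qquad\{-a,-b\},\qquad\{n,-b\},$$
with edge weights $n+a$, $4n-a$, $3n$ and $2n-a$ respectively. All four weights exceed $n$.

Vertex $1$ cannot be the middle of the path. Indeed, its single leg would equal the sum of the two edge weights, which exceeds $n$. If vertex $2$ is the middle, we choose disjoint pairs of legs from the two lists above. This gives the first six rows of Table \ref{Tab:trees}. If vertex $3$ is the middle, its single leg is negative, and its absolute value exceeds the weight of the edge from vertex $1$. The difference is the weight of the edge from vertex $2$. This gives the last three rows.

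\begin{table}[hbt!]
\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
legs at $1$ & legs at $3$ & trees & edge weights & $\w_2$ & $H(\w_2;4)$ & total$/24$\\
\hline
$n,n$ & $-n,-a$ & $6$ & $2n,\ n+a$ & $(2n,n,n\mid n+a,b)$ & $6$ & $3n(n+a)$\\
$n,n$ & $-n,-b$ & $6$ & $2n,\ 4n-a$ & $(2n,n,n\mid 4n-a,a)$ & $6$ & $3n(4n-a)$\\
$n,n$ & $-a,-b$ & $6$ & $2n,\ 3n$ & $(2n,n,n\mid 3n,n)$ & $2$ & $3n^2$\\
$n,n$ & $n,-b$ & $12$ & $2n,\ 2n-a$ & $(2n,n\mid 2n-a,n,a)$ & $4$ & $4n(2n-a)$\\
$n,-a$ & $-n,-b$ & $4$ & $n-a,\ 4n-a$ & $(n-a,n,n,n\mid 4n-a)$ & $6$ & $(n-a)(4n-a)$\\
$n,-a$ & $n,-b$ & $12$ & $n-a,\ 2n-a$ & $(n-a,n,n\mid 2n-a,n)$ & $2$ & $(n-a)(2n-a)$\\
\hline
$n,n$ & $-b$ & $6$ & $2n,\ n-a$ & $(n,n\mid n-a,n,a)$ & $2$ & $n(n-a)$\\
$n,-a$ & $-n$ & $4$ & $n-a,\ a$ & $(n,n,n\mid a,b)$ & $6$ & $a(n-a)$\\
$n,-a$ & $-b$ & $4$ & $n-a,\ 2n$ & $(n,n,n\mid 2n,n)$ & $0$ & $0$\\
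\hline
\end{tabular}
\vspace{2mm}
\caption{The balanced trees in the proof of Proposition \ref{count}. The third column counts the ways of distributing the four numbered legs of value $n$. In $\w_2$, the entries after the bar are taken with a minus sign.}
\label{Tab:trees}
\end{table}

In each row, $H(\w_2;4)=6-2\rho$ by Lemma \ref{vertex}, where $\rho$ counts the coincidences between an entry before the bar and an entry after it. Since $0<a<n$, the only coincidences are between entries written as $n$. The first four entries of the last column add up to $26n^2-4an$, and the others add up to $(n-a)(7n-a)$. The sum is $33n^2-12an+a^2$.
\end{proof}

Since $k!\,l!=24$, Proposition \ref{construction} applies and $\deg f_\tau=d(a,n)$. We record that
\begin{equation}\label{size}
d(a,n)=(6n-a)^2-3n^2>22n^2.
\end{equation}
It remains to show that all four points of $B_\tau$ are critical values.

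\begin{proposition}\label{critical values}
For every $\tau\in\Omega$ one has ${\rm V}_{f_\tau}=B_\tau$. Moreover, $f_\tau$ has a point of multiplicity at least five above $1$.
\end{proposition}

\begin{proof}
Fix $\tau$, and regard $c$ as a rational function of $x$. The matrix of \eqref{Pade} has four constant rows, and two rows whose entries have degree at most $4n$ in $x$. So the coefficients of $P_{x,\tau}$ and $Q_{x,\tau}$ have degree at most $8n$ in $x$. By \eqref{c}, the zeros and poles of $c$ occupy at most $32n+2$ points of $\Ch$, which is fewer than $d(a,n)$ by \eqref{size}. At any other point, the order of $f_\tau$ is divisible by $n$ because of \eqref{f}. Hence $f_\tau$ has neither $d(a,n)$ simple zeros nor $d(a,n)$ simple poles, and $0,\infty\in{\rm V}_{f_\tau}$.

Next we check that $H(\w;5,2)$ and $H(\w;4,3)$ are positive. For the former, take the tree with two vertices in which vertex $2$ carries the legs $-n,-a$. For the latter, let vertex $2$ carry $-n,-a,-b$. In the notation of Table \ref{Tab:trees}, the lists $\w_1$ and $\w_2$ are
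\begin{align*}
(n,n,n,n\mid n+a,b)\ \text{ and }\ (n+a\mid n,a)&\quad\text{in the former case,}\\
(n,n,n,n\mid 4n)\ \text{ and }\ (4n\mid n,a,b)&\quad\text{in the latter.}
\end{align*}
None of them has a nonempty proper sublist with sum zero, so Lemmas \ref{vertex} and \ref{trees} give the positivity.

Covers of these two types over $(1,\tau^n)$ define elements of $\mathcal{S}_\tau$. By Lemma \ref{bijection} and \eqref{factorization}, there are thus points $x_1,x_2\in U_\tau$ with $c(x_1)=1$ and $c(x_2)=x_2^n$. By \eqref{derivative} and \eqref{factorization}, near $(x,z)=(x_j,c(x_j))$ the derivative $g'_{x,\tau}(z)$ is a holomorphic multiple of $(z-1)^3(z-x^n)(z-c(x))$. Integrating along line segments, we obtain
\begin{align*}
f_\tau(x)-1&=\int_1^{c(x)}g'_{x,\tau}(z)\,{\rm d}z=O\left(|c(x)-1|^5\right)=O\left(|x-x_1|^5\right),\\
f_\tau(x)-\tau^n&=\int_{x^n}^{c(x)}g'_{x,\tau}(z)\,{\rm d}z=O\left(|c(x)-x^n|^3\right)=O\left(|x-x_2|^3\right),
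\end{align*}
as $x\to x_1$ and $x\to x_2$ respectively. This proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Choose $\tau$ with $\tau^n=t$ and let $f:=f_\tau$. Propositions \ref{construction}, \ref{count} and \ref{critical values} give the required properties.
\end{proof}

\section{Applications to Thurston maps of prime degree}

\subsection{Prime degrees}
We use Hecke's equidistribution theorem for prime ideals in the following form; see also \cite[Chapter XV, \S5]{Lang}. A prime denotes Galois conjugation.

\begin{theorem}[\cite{Hecke}]\label{Hecke}
Let $K\subset\mathbb{R}$ be a real quadratic field and let $N\geq1$. Let $h_N$ be the order of the narrow ray class group of $K$ modulo $N$, and let $\varepsilon_N>1$ generate the group of totally positive units congruent to $1$ modulo $N$. Let $J\subset\mathbb{R}$ be an interval with $0<|J|\leq2\log\varepsilon_N$. Then the number of prime ideals of norm at most $X$ that have a totally positive generator $\alpha\equiv1\pmod N$ with $\log(\alpha/\alpha')\in J$ is asymptotic to
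$$\frac{|J|}{2h_N\log\varepsilon_N}\cdot\frac{X}{\log X}.$$
\end{theorem}

\begin{lemma}\label{primes}
The primes of the form $d(a,n)$ with $0<a<n$ have natural density
$$\frac{1}{4\log(2+\sqrt3)}\,\log\frac{27+\sqrt3}{27-\sqrt3}\approx0.024$$
among all primes. For every $N\geq1$, infinitely many of them arise with $N\mid n$. Whenever $d(a,n)$ is prime, $a$ and $n$ are coprime.
\end{lemma}

\begin{proof}
The field $K=\mathbb{Q}(\sqrt3)$ has ring of integers $\mathbb{Z}[\sqrt3]$, and $h_1=2$, $\varepsilon_1=2+\sqrt3$. Take
$$J:=\left(\log\frac{6+\sqrt3}{6-\sqrt3},\ \log\frac{5+\sqrt3}{5-\sqrt3}\right),\qquad |J|=\log\frac{27+\sqrt3}{27-\sqrt3}.$$
An element $\alpha=m+n\sqrt3$ is totally positive with $\log(\alpha/\alpha')\in J$ if and only if $0<5n<m<6n$. In terms of $a:=6n-m$ this reads $0<a<n$, and the norm of $\alpha$ is $d(a,n)$.

Only $O(\sqrt X)$ prime ideals of norm at most $X$ have a norm that is not prime. Also $J\subset(0,\log\varepsilon_1)$, so $J$ and $-J$ are disjoint modulo $2\log\varepsilon_1$. Hence two conjugate prime ideals are never both counted. Theorem \ref{Hecke} with $N=1$ now gives the density. For general $N$, the congruence $\alpha\equiv1\pmod N$ implies $N\mid n$, which gives the second assertion. The last one holds because $\gcd(a,n)^2$ divides $d(a,n)$.
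\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
Let $p=d(a,n)$ be one of the primes of Lemma \ref{primes}, and apply Theorem \ref{family} with $t={\rm e}^{2\pi{\rm i}/n}$. Then $\Vf\subseteq A_n$, so $f(\Vf)\subseteq\Vf$. Thus $f$ is PCF, and $\Pf=\Vf$ has four points. Its pullback map is the constant map $\T(\Ch,\Pf)\rightarrow\T(\Ch,A_n)$ followed by a forgetful map.

The primes listed in the theorem are $d(1,2)$, $d(2,3)$, $d(4,5)$, $d(2,5)$ and $d(5,6)$. By \eqref{size}, only the cases $n\leq6$ need to be inspected to see that they are the smallest.
\end{proof}

\begin{example}\label{109}
Take $a=1$, $n=2$ and $\tau={\rm i}$. The solutions $(P,Q)$ of the first condition in \eqref{Pade} are spanned by
$$\left((z-1)^4,\,0\right),\qquad\left(z^3-5z^2+15z+5,\,16\right),\qquad\left(z^2+6z+1,\,4z+4\right).$$
The corresponding functions $P(x^2)-{\rm i}xQ(x^2)$ are
\begin{gather*}
F_0=(x^2-1)^4,\qquad F_1=x^6-5x^4+15x^2-16{\rm i}x+5,\\
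F_2=x^4-4{\rm i}x^3+6x^2-4{\rm i}x+1.
\end{gather*}
The second condition in \eqref{Pade} is then solved by the linear combination with coefficients
$$\lambda_0=F_1F_2'-F_2F_1',\qquad\lambda_1=F_2F_0'-F_0F_2',\qquad\lambda_2=F_0F_1'-F_1F_0',$$
where the primes are now derivatives in $x$. Formulas \eqref{c} and \eqref{f} become
$$c=\frac{(\lambda_0+5\lambda_1+\lambda_2)(4\lambda_1+\lambda_2)}{5x^2\lambda_0\lambda_2}$$
and
$$f(x)=\frac1c\left(\frac{\lambda_0(c-1)^4+\lambda_1(c^3-5c^2+15c+5)+\lambda_2(c^2+6c+1)}{16\lambda_1+4\lambda_2(c+1)}\right)^2.$$
In lowest terms, this map has degree
$$18+42+12+24+7+3+2+1=109,$$
the summands being the entries of Table \ref{Tab:trees}. It satisfies $\Pf=\Vf=\{0,1,-1,\infty\}$, and $\sigma_f$ is constant.
\end{example}

\subsection{Marked sets and monodromy}
We need two classical facts about permutation groups \cite[Theorems 11.6, 11.7 and 15.1]{Wielandt}. By theorems of Burnside and Galois, a transitive group of prime degree is doubly transitive as soon as some nontrivial element fixes two points. By a theorem of Bochert, if a doubly transitive group of degree $d$ does not contain the alternating group, then each of its nontrivial elements moves at least $(d-2\sqrt d)/3$ points.

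\begin{proposition}\label{monodromy}
If $d=d(a,n)$ is a sufficiently large prime, then the monodromy group of the map $f_\tau$ from \S3.3 contains the alternating group of degree $d$.
\end{proposition}

\begin{proof}
Let $y$ be a point near $\tau^n$. By the proof of Proposition \ref{construction}, the continuous assignment $x\mapsto g_{x,\tau}$ identifies $f_\tau^{-1}(y)$ with the set of isomorphism classes of covers of type $(\w;4,2,2)$ over $(1,\tau^n,y)$, taken without numberings. Here we use that the orders $a,n,b$ of the three poles are distinct. Encode these covers by their monodromy tuples, choosing generators for which the loops around $\tau^n$ and $y$ are consecutive and together encircle a small disk.

When $y$ goes once around $\tau^n$, the transpositions attached to these two loops are conjugated by their product, and the other entries do not change. So a point of $f_\tau^{-1}(y)$ is fixed unless its two transpositions fail to commute. In that case their product is a $3$-cycle. The tuple is then obtained from that of a cover of type $(\w;4,3)$ by factoring the $3$-cycle in one of three ways. Hence the local monodromy of $f_\tau$ at $\tau^n$ moves at most $3H(\w;4,3)$ points.

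The balanced trees for $H(\w;4,3)$ are bounded in number, and each has a single edge, of weight at most $4n$. By Lemmas \ref{vertex} and \ref{trees} and by \eqref{size}, we get $H(\w;4,3)=O(n)=O(\sqrt d)$. The local monodromy is nontrivial by Proposition \ref{critical values}. For large $d$, the two facts above give the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{marked}]
By Lemma \ref{primes}, there are arbitrarily large primes $d(a,n)$ with $N\mid n$. Take $f=f_\tau$ with $\tau^n={\rm e}^{2\pi{\rm i}/N}$. Then $\Vf\subseteq A_N\subseteq A_n$ and $f(A_n)\subseteq\Vf$, so $\Pf=\Vf$. The pullback map is constant by Proposition \ref{construction}, and Proposition \ref{monodromy} gives the monodromy group.
\end{proof}

\begin{remark}
We do not determine all the primes that occur, and we do not claim that $109$ is the least of them. Other choices of $k,l,e,e'$ in Proposition \ref{construction} lead to other Hurwitz numbers. All the maps constructed here have at most four critical values, and we do not know whether a Thurston map of prime degree with $|\Pf|\geq5$ can have a constant pullback map.
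\end{remark}

\end{document}
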